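\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lh}{lh}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\No}{\mathbf{No}}
\newcommand{\Now}{\mathbf{No}_{\omega}}
\newcommand{\On}{\mathbf{On}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\mfM}{\mathfrak{M}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

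\title{Definability in the surreal numbers with Conway's omega-map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the definable relations of the surreal numbers equipped with addition and Conway's omega-map. A relation is definable without parameters if and only if it is so definable in set theory and is invariant under automorphisms, and the orbits of the automorphisms can be read off from iterated normal forms. In particular, this structure defines the ordering, multiplication, the integers, and the normal form, and it interprets the universe of sets. It defines neither the ordinals nor Gonshor's exponential. Solvability of equations built from the ring operations and the omega-map is undecidable. We also show that in any ordered field with an omega-map, every subset is externally definable, so no such field is NIP or NTP$_2$.
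\end{abstract}
\maketitle

%------------------------------------------%
\section*{Introduction}
%------------------------------------------%
Let $K$ be an ordered field with a convex valuation ring $\cO$. A \textbf{monomial group} is a subgroup $\mfM\subseteq K^>$ with exactly one element of each valuation. In~\cite{KK23}, Kaplan and Kesting considered the case where $K$ is a model of an o-minimal theory $T$, the ring $\cO$ is $T$-convex, and $\mfM$ is compatible with $T$. They found a dichotomy. For power bounded $T$, the structure $(K,\cO,\mfM)$ is distal and eliminates quantifiers in a natural language. For exponential $T$, the set $\N$ is externally definable in it.

Some monomial groups come with a parametrization by the field itself. Following Berarducci, Kuhlmann, Mantova, and Matusinski~\cite{BKMM23}, an \textbf{omega-map} is an isomorphism $x\mapsto\omega^x$ from the ordered additive group of $K$ onto a monomial group, and a field with such a map is an \textbf{omega-field}. (They take $K$ to be real closed, which we will not need.) The main examples are these:
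\begin{enumerate}
\item Conway's field $\No$ of surreal numbers has an omega-map extending ordinal exponentiation with base $\omega$, and every surreal number has a \emph{normal form} as a transfinite sum of terms $r\omega^y$ with $r\in\R$ and $y\in\No$~\cite{Co76}. If we keep only the image of the omega-map, then~\cite{KK23} shows that the resulting expansion of the valued field $\No$ is distal and decidable.
\item For each $\epsilon$-number $\lambda$, the surreal numbers of length less than $\lambda$ form an omega-field $\No(\lambda)$; see~\cite{DE01}. The field of logarithmic-exponential transseries also admits an omega-map~\cite{BF21}.
\end{enumerate}
Neither half of the dichotomy applies to the map itself. The tame half needs the value group to be a pure ordered vector space, whereas an omega-map identifies it with the field. The wild half, like the earlier work of Camacho~\cite{Ca18}, starts from an additive complement to $\cO$, namely $\log\mfM$. The analog of $\log\mfM$ for an omega-map is all of $K$. To our knowledge, it was open whether any omega-field is NIP, and whether Conway's example is decidable.

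In this paper, we answer both questions negatively, and we give a complete description of the definable relations in Conway's example. The starting point is that one equation in two unknowns detects where a normal form ends. We prove that all exponents in the normal form of $g$ are greater than $c$ if and only if there are $u,x\in\No$ with
\[
x+\omega^{\,c+\omega^{-\omega^{x}-\omega^{s}}}\ =\ g,\qquad\text{where }s=\omega^u+2\omega^g+2\omega^c.
\]
It follows that Hilbert's tenth problem for the field $\No$ with its omega-map is unsolvable. The equation does not involve multiplication or the ordering, and it turns out that both are definable in the structure
\[
\Now\ \coloneqq\ (\No,\ +,\ x\mapsto\omega^x).
\]
In fact, $\Now$ interprets the set-theoretic universe $(V,\in)$. Our main result, Theorem~\ref{thm:main}, says that symmetry is the only limit to its expressive power: \emph{a relation on $\No$ is $\emptyset$-definable in $\Now$ if and only if it is $\emptyset$-definable in $(V,\in)$ and invariant under the automorphisms of $\Now$}. We describe the orbits of these automorphisms explicitly, so invariance can be checked in practice. Thus $\Now$ defines the reals, the omnific integers, and all restricted analytic functions, but not the ordinals, the simplicity relation, or Gonshor's exponential. Chen, Hamkins, and Yang have announced that the field $\No$ with the birthday order is bi-interpretable with $(V,\in)$~\cite{CHY25}. That order is not definable in $\Now$, so the set theory found here has a different source.

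Section~\ref{sec:prelim} collects what we need about lengths of surreal numbers and fixed points of the omega-map. In Section~\ref{sec:coding}, we show that every subset of every omega-field is externally definable, and that in the fields $\No(\lambda)$ any restriction of the omega-map to an interval defines $\N$. The equation above is treated in Section~\ref{sec:normal}. In Section~\ref{sec:match}, we build a back-and-forth system for $\Now$, and we use it in Section~\ref{sec:definable} to prove the main theorem. The undefinability results are in Section~\ref{sec:exp}.

%------------------------------------------%
\section{Preliminaries}\label{sec:prelim}
%------------------------------------------%
\subsection*{Notation and conventions}
The letter $n$ ranges over $\N=\{0,1,2,\ldots\}$. For subclasses $A,B$ of an ordered class, $A<B$ means that $a<b$ for all $a\in A$ and $b\in B$; we read $a<B$ and $A\leq b$ in the same way. In a valued field with valuation $v$, we write $a\prec b$ for $v(a)>v(b)$. \emph{Definable} means definable with parameters, and \emph{$\emptyset$-definable} means definable without them.

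We work in ZFC. Since $\No$ is a proper class, assertions about all of its definable relations are schemes, with one instance for each formula. The word \emph{set} never refers to a proper class. Automorphisms of $\No$ occur only in Corollary~\ref{cor:aut}, which is a statement in NBG with global choice.

\subsection*{Surreal numbers}
Our reference is~\cite{Go86}. A surreal number $x$ is a sequence of signs $\pm$ indexed by an ordinal $\lh(x)$, its \textbf{length} or birthday. These sequences are ordered lexicographically, with $-<\text{undefined}<+$. The class $\On$ of ordinals consists of the sequences with no minus sign. We write $x\sqsubseteq y$ if $x$ is an initial segment of $y$, and $x\sqsubset y$ if it is a proper one. Negation reverses all signs, so it preserves $\sqsubseteq$. We let $x^L$ and $x^R$ range over the initial segments of $x$ which are less than $x$ and greater than $x$, respectively. Then $x\sqsubseteq y$ if and only if $x^L<y<x^R$ for all $x^L,x^R$.

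A \textbf{slot} is a class of the form $(L\,|\,R)\coloneqq\{x\in\No:L<x<R\}$, where $L<R$ are sets. Every slot is nonempty and has a \textbf{simplest element} $\{L\,|\,R\}$, which is an initial segment of all its elements. The intersection of a decreasing sequence of slots $(L_n\,|\,R_n)$ is the slot $(\bigcup_nL_n\,|\,\bigcup_nR_n)$.

\begin{fact}[{\cite[Chapters 3 and 5]{Go86}}]\label{fact:no}\
\begin{enumerate}
\item With $r$ ranging over the positive reals, we have
\[
a+d=\{a^L+d,\ a+d^L\ |\ a^R+d,\ a+d^R\},\qquad \omega^z=\{0,\ r\omega^{z^L}\ |\ r\omega^{z^R}\}.
\]
\item Every $x\in\No$ has a unique \textbf{normal form} $x=\sum_yx[y]\,\omega^y$ with real coefficients $x[y]$, such that $\supp(x)\coloneqq\{y:x[y]\neq0\}$ is a reverse well-ordered set. Every such series occurs. Sums, products, and signs are computed as for Hahn series.
\item If $\supp(d)<\supp(a)$, then $a\sqsubseteq a+d$.
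\end{enumerate}
\end{fact}

Note that our supports consist of exponents, not monomials. For $x\neq0$, we let $\ell(x)\coloneqq\max\supp(x)$. The \textbf{truncation} of $x$ at $y$ is $x|_y\coloneqq\sum_{z>y}x[z]\,\omega^z$.

\subsection*{Lengths and fixed points}
The lemmas in this subsection are essentially known, but we prove them in the form that we need. Lemma~\ref{lem:length} is Conway's observation on irreducible numbers~\cite[Chapter 3]{Co76}; an analog for the exponential plays an important role in~\cite{BM18}. Fixed points as in Lemma~\ref{lem:cycle} were studied by Conway, Gonshor~\cite[Chapter 9]{Go86}, and Lemire~\cite{Le97}. We find them by taking simplest elements, as Bagayoko and van der Hoeven do for nested numbers~\cite{BH24}.

\begin{lemma}\label{lem:simple}
Let $a\in\No$ and $\epsilon\in\{\pm1\}$.
\begin{enumerate}
\item If $d\sqsubseteq d'$ and $\supp(d)\cup\supp(d')<\supp(a)$, then $a+d\sqsubseteq a+d'$.
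\item If $t>0$, $z\sqsubseteq\ell(t)$, and $\{z,\ell(t)\}<\supp(a)$, then $a+\epsilon\omega^z\sqsubseteq a+\epsilon t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The class $H\coloneqq\{e:\supp(e)<\supp(a)\}$ is a convex subgroup of $\No$. By Fact~\ref{fact:no}(3), no proper initial segment of $a$ lies in $a+H$. In (1), we therefore have $a^L<a+(d'-d)<a^R$, as well as $d^L<d'<d^R$. Thus $a+d'$ lies in the slot defining $a+d$. In (2), we have $z^L<\ell(t)<z^R$, so $t$ lies in the slot defining $\omega^z$. Hence $\epsilon\omega^z\sqsubseteq\epsilon t$, and (1) applies.
\end{proof}

\begin{lemma}\label{lem:length}
If $y\in\supp(x)$, then $\lh(y)\leq\lh(x)$. If equality holds, then $y=\min\supp(x)$ and $x[y]=\pm1$.
\end{lemma}
\begin{proof}
We use induction on $\lh(x)$. Put $a\coloneqq x|_y$, let $\epsilon$ be the sign of $x[y]$, and put $x'\coloneqq a+\epsilon\omega^y$. Lemma~\ref{lem:simple}(2) gives $x'\sqsubseteq x$. If $x'\neq x$, then $\lh(y)\leq\lh(x')<\lh(x)$ by induction.

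It remains to show that $\lh(y)\leq\lh(x)$ when $x=x'$. Suppose not, and take $z\sqsubset y$ with $\lh(z)=\lh(x)$. Let $e\in\supp(a)$. Since $a\sqsubset x$, induction gives $\lh(e)\leq\lh(a)<\lh(z)$. The first position at which $e$ and $y$ differ is therefore a position of $z$, so $y<e$ implies $z<e$. Now Lemma~\ref{lem:simple}(2) gives $a+\epsilon\omega^z\sqsubset x$. By induction, $\lh(z)\leq\lh(a+\epsilon\omega^z)<\lh(x)$, a contradiction.
\end{proof}

For $a\in\No$, $\epsilon\in\{\pm1\}$, and a slot $J$, we put
\[
\Phi_{a,\epsilon}(J)\ \coloneqq\ \{a+\epsilon t:t>0\text{ and }\ell(t)\in J\}.
\]

\begin{lemma}\label{lem:slot}
The class $\Phi_{a,\epsilon}(J)$ is a slot. If $J<\supp(a)$ and $z$ is the simplest element of $J$, then $a+\epsilon\omega^z$ is the simplest element of $\Phi_{a,\epsilon}(J)$.
\end{lemma}
\begin{proof}
Write $J=(L\,|\,R)$. For $t>0$, we have $\ell(t)\in J$ if and only if $t>2^n\omega^y$ for all $n$ and $y\in L$, and $t<2^{-n}\omega^y$ for all $n$ and $y\in R$. This gives the first claim. The second is Lemma~\ref{lem:simple}(2).
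\end{proof}

\begin{lemma}\label{lem:cycle}
Let $p\geq1$, and for $i\in\Z/p\Z$ let $a_i\in\No$, let $\epsilon_i\in\{\pm1\}$, and let $J_i$ be a slot. Suppose that $J_{i+1}<\supp(a_i)$ and $\Phi_{a_i,\epsilon_i}(J_{i+1})\subseteq J_i$ for all $i$. Then there are $x_i\in J_i$ with $x_i=a_i+\epsilon_i\omega^{x_{i+1}}$ for all $i$.
\end{lemma}
\begin{proof}
Put $J_i^0\coloneqq J_i$ and $J_i^{n+1}\coloneqq\Phi_{a_i,\epsilon_i}(J_{i+1}^n)$. For each $i$, these slots decrease with $n$, so their intersection $I_i$ is a slot. The operations $\Phi_{a,\epsilon}$ commute with intersections, so $I_i=\Phi_{a_i,\epsilon_i}(I_{i+1})$. By Lemma~\ref{lem:slot}, we may take $x_i$ to be the simplest element of $I_i$.
\end{proof}

%------------------------------------------%
\section{Coding finite sets in omega-fields}\label{sec:coding}
%------------------------------------------%
We begin with arbitrary omega-fields. Only the monotonicity of the omega-map matters here, so the next theorem also applies to the tame structures of~\cite{KK23}, once they are expanded by any strictly monotone map from an interval into the monomial group.

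\begin{theorem}\label{thm:beta}
Let $K$ be an ordered field with a convex valuation $v$, let $I\subseteq K$ be a nonempty open interval, and let $\Omega\colon I\to K^>$ be such that $v\circ\Omega$ is strictly monotone. Then the ordered field $K$, expanded by $\Omega$, defines a partial function $\beta\colon K^2\to K$ with the following property: for all distinct $a_1,\ldots,a_n\in K$ and all $b_1,\ldots,b_n\in K$, there is $g\in K$ with $\beta(g,a_i)=b_i$ for each $i$.
\end{theorem}
\begin{proof}
The map $y\mapsto y/(1+|y|)$ is an increasing bijection $K\to(-1,1)$. Composing $\Omega$ with this map and an affine one, we arrange that $I=K$ and that $\Omega(x)\prec\Omega(y)$ whenever $x<y$. Put
\[
p(x,y)\ \coloneqq\ \Omega(x)\Big(2+\frac{y}{1+|y|}\Big),\qquad \mu(a,w,b)\ \coloneqq\ \Omega\big(p(a,p(w,b))\big).
\]
Then $p$ is strictly increasing for the lexicographic order on $K^2$. Hence $\mu(a,w,b)\prec\mu(a',w',b')$ whenever $(a,w,b)$ is lexicographically less than $(a',w',b')$. We declare that
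\[
\beta(g,a)=b\quad:\Longleftrightarrow\quad\mu(a,w,b)\leq g-w\leq2\mu(a,w,b)\text{ for some }w\in K.
\]
Given $g$ and $a$, at most one pair $(w,b)$ satisfies these inequalities. Indeed, if $(w,b)$ and a lexicographically greater pair $(w',b')$ both did, then
\[
g-w'\ \leq\ g-w\ \leq\ 2\mu(a,w,b)\ <\ \mu(a,w',b')\ \leq\ g-w'.
\]
Thus $\beta$ is a partial function. Now let $a_1>\cdots>a_n$ and $b_1,\ldots,b_n$ be given. Recursively set $w_1\coloneqq0$, $m_i\coloneqq\mu(a_i,w_i,b_i)$, and $w_{i+1}\coloneqq w_i+m_i$, and put $g\coloneqq w_{n+1}$. Since $m_1\succ\cdots\succ m_n$ are positive, $g-w_i=m_i+\cdots+m_n$ lies in $[m_i,2m_i]$. Hence $\beta(g,a_i)=b_i$.
\end{proof}

\begin{corollary}
Let $K$ be an omega-field. Then every subset of every $K^n$ is externally definable, and the theory of $K$ has TP$_2$. In particular, it is neither NIP nor distal.
\end{corollary}
\begin{proof}
The map $p$ above is injective, so it is enough to consider $X\subseteq K$. By compactness, some elementary extension contains $g$ with $\beta(g,a)=1$ for $a\in X$ and $\beta(g,a)=0$ for $a\in K\setminus X$. The array of formulas $\beta(x,i)=j$, for $i,j\in\N$, witnesses TP$_2$.
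\end{proof}

In general, we have no control over $\beta(g,a)$ when $a$ is not one of the $a_i$. Inside $\No$, Lemma~\ref{lem:length} provides this control. The next result applies to $\No$ and to each $\No(\lambda)$.

\begin{proposition}\label{prop:local}
Let $K$ be a subfield of $\No$ which is closed under $\ell$ and the omega-map. Then $\N$ is definable in the expansion of the ordered field $K$ by the restriction of the omega-map to any nonempty open interval.
\end{proposition}
\begin{proof}
As $\omega^{x+y}=\omega^x\omega^y$, there is an interval $I=(-\delta,\delta)\subseteq K$ with $0<\delta<1$ such that the omega-map is definable on each translate of $I$. Take $u\in K^>$ so large that $c\coloneqq-\omega^u$ satisfies $c+1<\ell(\delta)$. Then $\omega^x\prec\delta$ for all $x<c+1$. For $a,w\in I$, put
\[
y(a,w)\ \coloneqq\ c-\omega^{c+a}+2\omega^{2c+w}\ \in\ c+I.
\]
This is a normal form with exponents $u>c+a>2c+w$, and $a<a'$ implies $y(a,w)>y(a',w')$ for all $w,w'\in I$. Consider the definable family of sets
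\[
D(g)\ \coloneqq\ \big\{a\in I:\omega^{y(a,w)}\leq g-w\leq2\omega^{y(a,w)}\text{ for some }w\in I\big\}\qquad(g\in K).
\]
Suppose that $w$ witnesses $a\in D(g)$, and put $y\coloneqq y(a,w)$ and $z\coloneqq2c+w$. Since $y[z]=2$, Lemma~\ref{lem:length} gives $\lh(z)<\lh(y)$, and therefore $y\notin\supp(z)=\{u\}\cup\supp(w)$. As $y=\ell(g-w)$, we conclude that $y\in\supp(g)$. A strictly decreasing sequence in $D(g)$ would thus give a strictly increasing sequence in $\supp(g)$, so $D(g)$ is well-ordered.

Given $a_1<\cdots<a_n$ in $I$, set $w_1\coloneqq0$, $y_i\coloneqq y(a_i,w_i)$, and $w_{i+1}\coloneqq w_i+\omega^{y_i}$. Each $w_i$ lies in $I$, since $w_i\prec\delta$. For $g\coloneqq w_{n+1}$, we have $\supp(g)=\{y_1>\cdots>y_n\}$, and $w_i$ witnesses $a_i\in D(g)$. By the previous paragraph, $D(g)=\{a_1,\ldots,a_n\}$.

We claim that $x\in\N$ if and only if there are $e>0$ and $g$ such that $xe\in D(g)$ and $a-e\in D(g)$ for all nonzero $a\in D(g)$. If $x\in\N$, take $e\coloneqq\delta/(x+1)$ and $g$ with $D(g)=\{0,e,\ldots,xe\}$. Conversely, as $D(g)$ is well-ordered, the sequence $xe,xe-e,\ldots$ must reach $0$.
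\end{proof}

In both proofs, each term of a sum records the sum of the preceding terms, and the ordering is used to recognize partial sums. This was suggested by the coding of lists in Comon and Treinen's work on lexicographic path orderings~\cite{CT97}. We do not know whether some omega-field, necessarily not contained in $\No$, has a decidable theory.

%------------------------------------------%
\section{Defining the normal form}\label{sec:normal}
%------------------------------------------%
The previous section recovers the terms of certain specially built sums. To recover the terms of an arbitrary surreal number $g$, we try to attach to $g$ a new term which depends on the resulting sum. By Lemma~\ref{lem:length}, such a term can only come last.

\begin{theorem}\label{thm:equation}
Let $g,c\in\No$. Then $\supp(g)>c$ if and only if there are $s,u,x,y,z\in\No$ with
\begin{equation}\label{eq:system}
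s=\omega^u+2\omega^g+2\omega^c,\qquad x=g-\omega^y,\qquad y=c+\omega^z,\qquad z=-\omega^s-\omega^x.
\end{equation}
\end{theorem}
\begin{proof}
Suppose that~\eqref{eq:system} holds. The coefficients $s[g]$ and $s[c]$ are at least $2$, and $z[s]$ and $z[x]$ are negative. By Lemma~\ref{lem:length},
\[
\lh(g),\lh(c)\ <\ \lh(s)\ \leq\ \lh(z),\qquad\lh(x)\ \leq\ \lh(z).
\]
As $\lh(c)<\lh(z)$, the same lemma shows that $z\notin\supp(c)$. Hence $z\in\supp(y)$ and $\lh(z)\leq\lh(y)$. Now $\lh(g)<\lh(y)$, so $y\notin\supp(g)$, and therefore $\supp(x)=\supp(g)\cup\{y\}$. This gives
\[
\lh(y)\ \leq\ \lh(x)\ \leq\ \lh(z)\ \leq\ \lh(y).
\]
By the equality case of Lemma~\ref{lem:length}, we have $y=\min\supp(x)$. Thus $\supp(g)>y>c$.

Conversely, suppose that $\supp(g)>c$. Since supports are sets, we may take $u$ so large that $s\coloneqq\omega^u+2\omega^g+2\omega^c$ and $d\coloneqq-\omega^s$ satisfy
\[
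g<s,\qquad d<\supp(c),\qquad c+\omega^d<\supp(g).
\]
We apply Lemma~\ref{lem:cycle} with $p=3$ and
\[
\begin{array}{lll}
(a_0,\epsilon_0)=(g,-1),&\quad(a_1,\epsilon_1)=(c,1),&\quad(a_2,\epsilon_2)=(d,-1),\\[2pt]
J_0=(-\infty,g),&\quad J_1=(c,c+\omega^d),&\quad J_2=(-\infty,d).
\end{array}
\]
As $\supp(d)=\{s\}$, the choice of $u$ gives $J_{i+1}<\supp(a_i)$ for each $i$. The inclusion $\Phi_{a_i,\epsilon_i}(J_{i+1})\subseteq J_i$ is clear for $i=0,2$. It holds for $i=1$ because $t<\omega^d$ whenever $\ell(t)<d$. Then $(x,y,z)\coloneqq(x_0,x_1,x_2)$ solves~\eqref{eq:system}.
\end{proof}

Eliminating $s$, $y$, and $z$ gives the equation in the introduction. By an \textbf{omega-equation}, we mean an equation between terms built from variables using $0,1,+,-,\cdot$, and the omega-map.

\begin{corollary}\label{cor:h10}
The set $\N$ is a coordinate projection of the class of solutions in $\No$ of an omega-equation. No algorithm decides whether a given omega-equation has a solution in $\No$.
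\end{corollary}
\begin{proof}
We use a geometric series, as in~\cite{Ca18} and~\cite[Section 5]{KK23}. For $a\in\No$, the unique $g$ with $(\omega-1)g=\omega^a-1$ is
\[
g\ =\ \sum_{n\geq1}\omega^{a-n}-\sum_{n\geq1}\omega^{-n}.
\]
If $a\in\N$, then $g=\sum_{n<a}\omega^n$. Otherwise, $g[-1]=-1$. Thus $a\in\N$ if and only if $\supp(g)>-1$, which is expressed by~\eqref{eq:system}. Finitely many equations can be combined into one by summing squares, so the first claim holds. The second follows from the unsolvability of Hilbert's tenth problem over $\N$~\cite{Ma93}.
\end{proof}

From now on, we work in $\Now$, whose only primitives are addition and the omega-map.

\begin{corollary}\label{cor:supp}
The ordering, the map $(x,y)\mapsto x|_y$, and the relation $y\in\supp(x)$ are $\emptyset$-definable in $\Now$.
\end{corollary}
\begin{proof}
The relation $\supp(g)>c$ is $\emptyset$-definable by Theorem~\ref{thm:equation}, and $a>c$ if and only if $\supp(\omega^a)>c$. Next, $\supp(t)\leq y$ if and only if $|t|<\omega^e$ for all $e>y$, and $\supp(t)<y$ if and only if $|t|<\omega^e$ for some $e<y$. The truncation $x|_y$ is the unique $a$ with $\supp(x-a)\leq y<\supp(a)$. Finally, $y\notin\supp(x)$ if and only if $\supp(x-x|_y)<y$.
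\end{proof}

%------------------------------------------%
\section{A back-and-forth system}\label{sec:match}
%------------------------------------------%
A set $A\subseteq\No$ is \textbf{hereditary} if $\supp(x)\subseteq A$ for all $x\in A$. Every subset of $\No$ lies in a smallest hereditary set, obtained by adding exponents, exponents of exponents, and so on. A \textbf{matching} is an order-preserving bijection $f\colon A\to B$ between hereditary sets such that
\begin{equation}\label{eq:match}
f(x)\ =\ \sum_{y\in\supp(x)}x[y]\,\omega^{f(y)}\qquad\text{for all }x\in A.
\end{equation}
Thus two tuples correspond under a matching exactly when their iterated normal forms have the same coefficients and the same order relations among all the numbers which occur. Inverses of matchings are matchings, and so are unions of chains of matchings.

We call a hereditary set \textbf{full} if it is a $2$-divisible additive subgroup of $\No$ which is closed under the omega-map and under $(x,y)\mapsto x|_y$. For a full set $A$, we let $\cA$ be the structure on $A$ whose relations are the ordering and the graphs of addition, the omega-map, and truncation. We define $\cB$ from $B$ in the same way.

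\begin{lemma}\label{lem:full}\
\begin{enumerate}
\item Every matching extends canonically to a matching between full sets. In particular, every subset of $\No$ lies in a full set.
\item The matchings between full sets $A$ and $B$ are exactly the isomorphisms $\cA\to\cB$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f\colon A\to B$ be a matching, and put $A^+\coloneqq\{x\in\No:\supp(x)\subseteq A\}$. This is a hereditary set and a real vector space. It contains $A$ and $\omega^A$, and it is closed under truncation. The right side of~\eqref{eq:match} defines an order-preserving bijection $f^+\colon A^+\to B^+$. This extends $f$, so it is again a matching. The union of $f\subseteq f^+\subseteq f^{++}\subseteq\cdots$ is a matching between full sets, which proves (1).

By~\eqref{eq:match}, a matching between full sets is an isomorphism $\cA\to\cB$. Conversely, let $f$ be such an isomorphism. For $x,y\in A$, we have
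\[
x[y]\ =\ \sup\big\{k/n:k\in\Z,\ n\geq1,\ k\omega^y<n(x-x|_y)\big\},
\]
so $f(x)[f(y)]=x[y]$. As $\supp(f(x))\subseteq B=f(A)$, this gives~\eqref{eq:match}.
\end{proof}

The process of passing to exponents need not terminate, so iterating $A\mapsto A^+$ does not exhaust $\No$. The remaining numbers are handled in the next proof.

\begin{theorem}\label{thm:extend}
Let $f$ be a matching and let $x\in\No$. Then $f$ extends to a matching whose domain contains $x$.
\end{theorem}
\begin{proof}
It is enough to construct, canonically, an extension to $c$ in the following situation: $f\colon A\to B$ is a matching between full sets, and $c$ has least length among the numbers outside $A$. Indeed, we may then well-order the set of numbers of length at most $\lh(x)$, with shorter numbers first, and add them in turn. We use Lemma~\ref{lem:full}(1) before each step and take unions at limit stages.

Put $c_0\coloneqq c$. Suppose that $c_n\notin A$ has been defined, with $\lh(c_n)=\lh(c)$. If $\supp(c_n)\subseteq A$, we stop. Otherwise, take $c_{n+1}\in\supp(c_n)\setminus A$. By Lemma~\ref{lem:length} and the minimality of $\lh(c)$, we have $\lh(c_{n+1})=\lh(c)$ and
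\[
c_n\ =\ a_n+\epsilon_n\omega^{c_{n+1}},\qquad\epsilon_n\in\{\pm1\},\qquad c_{n+1}<\supp(a_n).
\]
Since $a_n\sqsubset c_n$, minimality also gives $a_n\in A$. If the process stops at $n$, then $c_n\in A^+$, $c_{n-1}\in A^{++}$, and so on. In this case, the extension from Lemma~\ref{lem:full}(1) is defined at $c$.

Suppose that the process does not stop. Put $L_n\coloneqq\{e\in A:e<c_n\}$ and $R_n\coloneqq A\setminus L_n$. The number $\{L_n\,|\,R_n\}$ is an initial segment of $c_n$ outside $A$, so it equals $c_n$. Let
\[
J_n\ \coloneqq\ \big(f(L_n)\,\big|\,f(R_n)\big),
\]
and let $d_n$ be the simplest element of $J_n$. If $L_n=L_m$, then $c_n=c_m$ and $d_n=d_m$. If $L_n\subsetneq L_m$, then $c_n<c_m$ and $d_n<d_m$. Hence $c_n\mapsto d_n$ extends $f$ to an order-preserving bijection
\[
A\cup\{c_n:n\in\N\}\ \longrightarrow\ B\cup\{d_n:n\in\N\}.
\]
This is a matching, provided that $d_n=f(a_n)+\epsilon_n\omega^{d_{n+1}}$ for each $n$. We have $J_{n+1}<f(\supp(a_n))=\supp(f(a_n))$, so by Lemma~\ref{lem:slot} it suffices to show that
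\begin{equation}\label{eq:slots}
J_n\ =\ \Phi_{f(a_n),\epsilon_n}(J_{n+1}).
\end{equation}

Let $L\coloneqq\{e\in A:e<\omega^{c_{n+1}}\}$ and $Q\coloneqq\big(f(L)\,|\,B\setminus f(L)\big)$. As $f$ is an isomorphism of ordered groups, we have $J_n=f(a_n)+\epsilon_nQ$. For positive $e\in A$, the exponent $\ell(e)$ lies in $A$ and so differs from $c_{n+1}$. Thus $e\in L$ if and only if $\ell(e)\in L_{n+1}$. Since $f$ commutes with $\ell$, a positive $e\in B$ lies below $Q$ if $\ell(e)<J_{n+1}$, and it lies above $Q$ if $\ell(e)>J_{n+1}$; one of these cases always holds. The nonpositive elements of $B$ lie below $Q$. It follows that $Q$ contains every $t>0$ with $\ell(t)\in J_{n+1}$.

Conversely, let $t\in Q$, so $t>0$. For $y\in B$, the numbers $2^k\omega^y$ with $k\in\Z$ belong to $B$. If $y<J_{n+1}$, then they are all less than $t$, so $y<\ell(t)$. If $y>J_{n+1}$, then they are all greater than $t$, so $y>\ell(t)$. Hence $\ell(t)\in J_{n+1}$, and~\eqref{eq:slots} is proved.
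\end{proof}

\begin{corollary}\label{cor:elem}
Let $\phi$ be a formula, let $f$ be a matching, and let $a$ be a tuple from its domain. Then $\Now\models\phi(a)$ if and only if $\Now\models\phi(f(a))$.
\end{corollary}
\begin{proof}
Use induction on $\phi$, for all $f$ and $a$ at once. Atomic formulas are covered by Lemma~\ref{lem:full}. Quantifiers are covered by Theorem~\ref{thm:extend}, applied to $f$ and to $f^{-1}$.
\end{proof}

\begin{corollary}\label{cor:aut}
The matchings are exactly the restrictions of automorphisms of $\Now$ to hereditary sets. In particular, every automorphism of $\Now$ is order-preserving and acts on normal forms by~\eqref{eq:match}.
\end{corollary}
\begin{proof}
A matching extends to an automorphism by applying Theorem~\ref{thm:extend} alternately on each side, along an enumeration of $\No$ by the ordinals. Conversely, by Corollary~\ref{cor:supp}, an automorphism maps each full set $A$ onto a full set $B$ and induces an isomorphism $\cA\to\cB$. Now apply Lemma~\ref{lem:full}.
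\end{proof}

%------------------------------------------%
\section{Definable sets}\label{sec:definable}
%------------------------------------------%
Corollary~\ref{cor:elem} is a necessary condition for definability. To prove a converse, we first show that $\Now$ can quantify over its own subsets. The map $\langle s,x\rangle\coloneqq\omega^s+2\omega^x$ is injective on $\No^2$, by uniqueness of normal forms. For $g\in\No$, put
\[
S(g)\ \coloneqq\ \{x\in\No:\langle s,x\rangle\in\supp(g)\text{ for some }s\in\No\}.
\]
The relation $x\in S(g)$ is $\emptyset$-definable in $\Now$ by Corollary~\ref{cor:supp}.

\begin{lemma}\label{lem:sets}
Each $S(g)$ is a set, and each set $X\subseteq\No$ equals $S(g)$ for some $g$.
\end{lemma}
\begin{proof}
The first claim holds since $\supp(g)$ is a set. For the second, write $X=\{x_\alpha:\alpha<\gamma\}$ with $\gamma$ an ordinal, take $s>X$, and put $y_\alpha\coloneqq\langle s+\omega^{-\alpha},x_\alpha\rangle$. The numbers $y_\alpha$ are positive and $\ell(y_\alpha)=s+\omega^{-\alpha}$, so they are strictly decreasing. Take $g\coloneqq\sum_{\alpha<\gamma}\omega^{y_\alpha}$.
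\end{proof}

Using $S$ and the pairing map, we may now let the formulas of $\Now$ quantify over subsets of $\No^n$, and hence over relations and functions on subsets of $\No$.

\begin{proposition}\label{prop:V}
The structure $\Now$ interprets $(V,\in)$ without parameters.
\end{proposition}
\begin{proof}
We use the usual coding of sets by well-founded relations. A \textbf{code} is a triple $(D,E,d)$, where $D\subseteq\No$ is a set, $E$ is a well-founded extensional relation on $D$, and $d\in D$. Its \textbf{value} is the image of $d$ under the Mostowski collapse of $(D,E)$. Every set is a value, since every transitive set is in bijection with a set of ordinals. Two codes $(D,E,d)$ and $(D',E',d')$ have the same value if and only if some isomorphism between a downward closed subset of $(D,E)$ and one of $(D',E')$ sends $d$ to $d'$. The first value belongs to the second if and only if it equals the value of $(D',E',e)$ for some $e\mathrel{E'}d'$. All these conditions, including well-foundedness, are expressible by Lemma~\ref{lem:sets}.
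\end{proof}

Thus each sentence of set theory is equivalent, provably in ZFC, to an effectively given sentence about $\Now$. For instance, one sentence about addition and the omega-map is equivalent to the continuum hypothesis.

\begin{lemma}\label{lem:transfer}
Let $\cK$ be an isomorphism-closed class of structures $(A,R_1,\ldots,R_k)$ in a finite relational language, and suppose that $\cK$ is definable in $(V,\in)$. Then for sets $A\subseteq\No$ and relations $R_i$ on $A$, the condition $(A,R_1,\ldots,R_k)\in\cK$ is expressible in $\Now$. If $\cK$ is $\emptyset$-definable, then no parameters are needed.
\end{lemma}
\begin{proof}
The condition holds if and only if there are a well-founded extensional $(D,E)$ with $D\subseteq\No$, elements $d_0,\ldots,d_k\in D$, and a bijection $h$ from $A$ onto the set of $E$-predecessors of $d_0$, such that:
\begin{enumerate}
\item the values of the codes $(D,E,d_0),\ldots,(D,E,d_k)$ form a structure in $\cK$;
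\item for each $i$, a tuple $a$ from $A$ lies in $R_i$ if and only if some $E$-predecessor of $d_i$ is, in the sense of $(D,E)$, the ordered tuple with entries $h(a)$.
\end{enumerate}
Condition (1) is expressible by Proposition~\ref{prop:V}, using codes for any parameters in the definition of $\cK$. Condition (2) is first-order in $D$, $E$, $h$, and the $R_i$.
\end{proof}

Let $P$ be a hereditary set. A class $X\subseteq\No^n$ is \textbf{$P$-invariant} if $a\in X\Leftrightarrow f(a)\in X$ for every matching $f$ extending the identity on $P$ and every $n$-tuple $a$ from the domain of $f$. By Corollary~\ref{cor:aut}, this is the same as invariance under the automorphisms of $\Now$ which fix $P$ pointwise.

\begin{theorem}\label{thm:main}
Let $X\subseteq\No^n$ be a class.
\begin{enumerate}
\item $X$ is $\emptyset$-definable in $\Now$ if and only if it is $\emptyset$-definable in $(V,\in)$ and $\emptyset$-invariant.
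\item $X$ is definable in $\Now$ if and only if it is definable in $(V,\in)$ and $P$-invariant for some hereditary set $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
The structure $\Now$ is $\emptyset$-definable in $(V,\in)$. The forward implications therefore follow from Corollary~\ref{cor:elem}, with $P$ the smallest hereditary set containing the parameters.

For the converses, suppose that $X$ is definable in $(V,\in)$ and $P$-invariant, where $P=\emptyset$ in case (1). Fix a reflexive well-ordering $W\subseteq P^2$ of $P$. Let $\cK$ be the class of structures isomorphic to $(\cB,W,\{b\})$ for some full set $B\supseteq P$ and some $b\in X\cap B^n$. Then $\cK$ is definable in $(V,\in)$, without parameters in case (1). We claim that for $a\in\No^n$,
\[
a\in X\quad\Longleftrightarrow\quad(\cA,W,\{a\})\in\cK\text{ for some full set }A\supseteq P\text{ with }a\in A^n.
\]
If $a\in X$, then any full set containing $P$ and the entries of $a$ will do. Conversely, let $f$ be an isomorphism from $(\cA,W,\{a\})$ to $(\cB,W,\{b\})$, with $B$ full and $b\in X$. By Lemma~\ref{lem:full}(2), $f$ is a matching. It restricts to an automorphism of the well-ordered set $(P,W)$, so it fixes $P$ pointwise. As $f(a)=b$, invariance gives $a\in X$.

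Fullness of $A$ and the relations of $\cA$ are expressible in $\Now$ by Corollary~\ref{cor:supp}. By Lemmas~\ref{lem:sets} and~\ref{lem:transfer}, the right side of the claim is therefore given by a formula of $\Now$. In case (1), this formula has no parameters.
\end{proof}

\begin{corollary}\label{cor:examples}
Multiplication, the coefficient map $(x,y)\mapsto x[y]$, the sets $\Z$ and $\R$, and the class of omnific integers are $\emptyset$-definable in $\Now$. Each restricted analytic function, extended to $\No$ by Taylor expansion, is definable in $\Now$.
\end{corollary}
\begin{proof}
Let $f\colon A\to B$ be a matching. In the notation of Lemma~\ref{lem:full}, the map $f^+\colon A^+\to B^+$ is an isomorphism of ordered groups, and $f^{++}$ is the induced isomorphism between the Hahn fields over $\R$ with these groups of exponents. Hence $f^{++}$ fixes $\R$ pointwise and preserves products, coefficients, and Taylor expansions. It also preserves the omnific integers, which are the $x$ with $\supp(x)\geq0$ and $x[0]\in\Z$. Since $f^{++}$ extends $f$, all the listed relations are $\emptyset$-invariant, and Theorem~\ref{thm:main} applies.
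\end{proof}

In particular, Theorem~\ref{thm:main} also describes the definable relations of the ordered valued field $\No$ with its omega-map.

%------------------------------------------%
\section{Ordinals and exponentiation}\label{sec:exp}
%------------------------------------------%
We finish with some relations which fail the invariance test. Let $\exp$ be Gonshor's exponential function on $\No$. We need the following information about it.

\begin{fact}[{\cite[Theorem 5.12 and Chapter 10]{Go86}}]\label{fact:exp}\
\begin{enumerate}
\item The sign sequence of $\omega^a/2$ is that of $\omega^a$, followed by $\omega^\gamma$ minus signs, where the ordinal $\gamma$ is the number of plus signs in $a$.
\item There is a strictly increasing $G\colon\No^>\to\No$ with $\exp(\omega^x)=\omega^{\omega^{G(x)}}$ for all $x>0$. It satisfies $G(x)=\{\ell(x),\,G(x^L)\ |\ G(x^R)\}$, where only positive $x^L$ are used.
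\item For $\alpha\in\On$, we have $G(2^{-n}\omega^{-\alpha})=-\alpha+2^{-n}$.
\end{enumerate}
\end{fact}

\begin{proposition}
None of the following is definable in $\Now$: the class $\On$, the relation $\sqsubseteq$, the birthday order $\lh(x)\leq\lh(y)$, and the function $\exp$.
\end{proposition}
\begin{proof}
Let $P$ be any hereditary set of parameters, and take consecutive ordinal $\epsilon$-numbers $\alpha<\alpha'$ with $P<\alpha$. The slot $J\coloneqq(\alpha,\alpha')$ satisfies $\Phi_{0,1}(J)\subseteq J$, so Lemma~\ref{lem:cycle} gives $\eta\in J$ with $\omega^\eta=\eta$. This $\eta$ is not an ordinal. The map $P\cup\{\alpha\}\to P\cup\{\eta\}$ which fixes $P$ and sends $\alpha$ to $\eta$ is a matching, so $\alpha$ and $\eta$ satisfy the same formulas over $P$. Thus $\On$ is not definable over $P$. Neither are the next two relations, since $x\in\On$ if and only if no $y\sqsubseteq x$ exceeds $x$, if and only if no $y$ with $\lh(y)\leq\lh(x)$ exceeds $x$.

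Suppose that $\exp$ is definable over $P$. Then so is $G$. Transferring Fact~\ref{fact:exp}(3) from $\alpha$ to $\eta$, we get
\[
G(\omega^{-\eta})=-\eta+1,\qquad G(\omega^{-\eta}/2)=-\eta+\tfrac12.
\]
Let $x$ be the sign sequence of $\omega^{-\eta}$ followed by one minus sign. Since $-\eta$ has a plus sign, Fact~\ref{fact:exp}(1) gives $x\sqsubset\omega^{-\eta}/2$ and $\omega^{-\eta}/2<x<\omega^{-\eta}$. It follows that $G(x)=-\eta+t$ with $\frac12<t<1$. As $\frac12\sqsubset t$ and $\supp(-\eta)=\{\eta\}$, Lemma~\ref{lem:simple}(1) gives $-\eta+\frac12\sqsubset G(x)$.

On the other hand, $\ell(x)=-\eta$ and $x^L<\omega^{-\eta}/2<x^R$. Since $G$ is increasing, $-\eta+\frac12$ lies in the slot defining $G(x)$ in Fact~\ref{fact:exp}(2). Hence $G(x)\sqsubseteq-\eta+\frac12$, a contradiction.
\end{proof}

The two maps also differ in their elementary substructures. Van den Dries and Ehrlich showed that $\No(\lambda)$ is an elementary exponential subfield of $\No$ for every $\epsilon$-number $\lambda$~\cite{DE01}. For the omega-map, this fails whenever $\lambda\leq\gamma$ for some ordinal $\gamma$ which is $\emptyset$-definable in $(V,\in)$. Indeed, the numbers whose normal form has length $\gamma$ form a nonempty class, which is $\emptyset$-definable in $\Now$ by Theorem~\ref{thm:main}. By Fact~\ref{fact:no}(3), this class is disjoint from $\No(\lambda)$.

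\end{document}
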